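\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cE{\mathcal E}\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cM{\mathcal M}
\def\cN{\mathcal N}\def\cP{\mathcal P}\def\cQ{\mathcal Q}\def\cW{\mathcal W}
\def\cX{\mathcal X}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IHom}{\underline{Hom}}
\DeclareMathOperator{\IEnd}{\underline{End}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Bal}{Bal}
\DeclareMathOperator{\Gl}{Gl}
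\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\coeq}{coeq}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mop}{\mathrm{mp}}
\newcommand{\LMod}[1]{{#1\textrm{-}\mathrm{Mod}}}
\newcommand{\RMod}[1]{{\mathrm{Mod}\textrm{-}#1}}
\newcommand{\BMod}[2]{{#1\textrm{-}\mathrm{Mod}\textrm{-}#2}}
\newcommand{\kt}{\boxtimes^{\mathrm K}}

\begin{document}

\title{The balanced tensor product detects rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The balanced tensor product of finite module categories over a finite monoidal linear category $\cC$ is known to exist when $\cC$ is rigid, or more generally when its projective objects have duals. We prove a converse: if the tensor product of $\cC$ is exact, then all these balanced tensor products exist if and only if $\cC$ is rigid. If the tensor product is only right exact, we show that their existence forces all right exact lax and oplax module functors to be strong. We also construct the balanced tensor product over a larger class of monoidal categories, including some in which no nonzero projective object has a dual.
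\end{abstract}

\maketitle

Two modules over an algebra always have a tensor product. For module categories over a monoidal category, the existence theorems all come with a hypothesis on duals. Etingof, Nikshych, and Ostrik \cite{ENO} constructed the balanced tensor product $\cM\boxtimes_\cC\cN$ over a fusion category. Douglas, Schommer-Pries, and Snyder \cite[Thm 3.3]{DSPS} showed that it exists for finite module categories over any finite rigid monoidal category, and that it is a category of bimodule objects; see also \cite[\S 2.7]{DN}. Brochier, Jordan, and Snyder \cite{BJS} showed that, for the theory of relative tensor products, it is enough that the projective objects have duals. Finite categories with this property are now called pre-tensor or pre-multitensor categories, and their module categories are studied in \cite{DS, XY}. As is remarked in \cite{DSZ}, one should not expect existence with no hypothesis at all. We know of no earlier result that says which hypothesis is needed.

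Recall that $\cM\boxtimes_\cC\cN$ is an abelian category that receives a universal right exact bilinear functor $F$ from $\cM\times\cN$ equipped with coherent isomorphisms $F(m\otimes c,n)\cong F(m,c\otimes n)$. A finitely cocomplete category with the analogous property always exists, and the difficulty is that it need not be abelian. Throughout, tensor products and actions are assumed to be right exact in each variable. We say that $\cC$ \emph{admits balanced tensor products} if $\cM\boxtimes_\cC\cN$ exists for every finite right $\cC$-module category $\cM$ and every finite left $\cC$-module category $\cN$. Although this condition does not mention duals, it produces them.

\begin{theorem*}
Let $\cC$ be a finite monoidal linear category over a field.
\begin{enumerate}
\item Suppose that the tensor product of $\cC$ is exact in each variable. Then $\cC$ admits balanced tensor products if and only if $\cC$ is rigid.
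\item Suppose only that the projective objects are closed under the tensor product, or that $P\otimes-$ is exact for all projective $P$, or that $-\otimes P$ is exact for all projective $P$. Then $\cC$ admits balanced tensor products if and only if every projective object has a left and a right dual.
\item Suppose that $\cC$ is Morita equivalent to a finite monoidal category whose projective objects have duals. Then $\cC$ admits balanced tensor products, and they are finite.
\end{enumerate}
\end{theorem*}

The `if' halves of (1) and (2) are the known results above; the `only if' halves and (3) are the contribution of this paper. By (1), the theorem of \cite{DSPS} extends to no further finite monoidal category with exact tensor product. For example, the representation category of a finite-dimensional bialgebra admits balanced tensor products exactly when the bialgebra has an antipode. The argument also shows that a finite monoidal category with exact tensor product is $2$-dualizable only if it is rigid. This is a converse to the $2$-dualizability theorems of \cite{DTC, BJS}; the question of such converses is raised in \cite[\S 1.4]{BJS}. In the other direction, the construction behind (3) applies to a category in which no nonzero projective object has a dual, so the hypothesis of (2) cannot be dropped. When the tensor product is an arbitrary right exact functor, we obtain a necessary condition (Theorem~\ref{thm:necessary}) and a sufficient condition (Theorem~\ref{thm:morita}), but not a complete characterization.

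In Section~\ref{sec:modules}, we fix conventions and describe three constructions on module categories. In Section~\ref{sec:balanced}, we review the known existence theorem, and adapt an argument of L\'opez Franco \cite{LF} to obtain an obstruction to existence. In Section~\ref{sec:necessary}, we apply the obstruction to module categories glued along oplax functors, and prove (1) and (2). In Section~\ref{sec:morita}, we prove (3).

\section{Monoidal categories and module categories}\label{sec:modules}

\subsection{Duals and adjoints}

Fix a field $k$. We write $\overline{\Vect}$ for the category of $k$-vector spaces and $\Vect$ for the finite-dimensional ones. A \emph{linear category} is a $k$-linear abelian category, and all functors are $k$-linear. A linear category is \emph{finite} if it is equivalent to the category of finite-dimensional modules over a finite-dimensional algebra. A \emph{finite monoidal category} is a finite linear category $\cC$ with a bilinear monoidal structure that is right exact in each variable; its monoidal opposite is $\cC^\mop$. A \emph{finite module category} is a finite linear category with a bilinear action that is right exact in each variable.

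A \emph{lax} module functor has coherent structure maps $c\otimes F(n)\to F(c\otimes n)$, and an \emph{oplax} one has coherent structure maps $F(c\otimes n)\to c\otimes F(n)$. It is \emph{strong} if these maps are invertible, and a module functor with no adjective is strong. We write $\Fun_\cC(\cN,\cN')$ for the category of right exact module functors and module transformations. Cokernels in this category are computed objectwise, since the actions are right exact.

We use the following standard facts. Numbered references to \cite{DSPS} follow the arXiv version.
\begin{enumerate}
\item[(a)] A right exact functor from $A$-modules to a linear category $\cX$, for $A$ finite-dimensional, is given by tensoring with a module object in $\cX$. A natural transformation between two such functors, given on projective objects, extends uniquely to all objects.
\item[(b)] A left exact functor between finite categories has a left adjoint, and a right exact one has a right adjoint \cite[Cor.~1.9]{DSPS}. That right adjoint is exact if and only if the functor preserves projectives.
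\item[(c)] A left adjoint of a module functor is oplax, and a right adjoint is lax. If the adjoint is strong, then the unit and counit are module transformations \cite[Lemma 2.11]{DSPS}.
\item[(d)] The structure map $c\otimes F(n)\to F(c\otimes n)$ of a lax module functor is invertible when $c$ has duals \cite[proof of Lemma 2.10]{DSPS}.
\end{enumerate}

If there are maps $1\to a\otimes b$ and $b\otimes a\to 1$ satisfying the zigzag equations, then $b$ is a \emph{right dual} of $a$, and $a$ is a \emph{left dual} of $b$. An object \emph{has duals} if it has both, and $\cC$ is \emph{rigid} if every object has duals. The next lemma is a formal converse to (d). For a related result on bialgebras, see Stroi\'nski and Zorman \cite{SZ}.

\begin{lemma}\label{lem:duals}
Let $\cC$ be a finite monoidal category and let $b\in\cC$. Consider the conditions:
\begin{enumerate}
\item[(i)] $b$ has a left dual;
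\item[(ii)] $-\otimes b$ is exact;
\item[(iii)] $b\otimes-$ preserves projective objects.
\end{enumerate}
Condition \textup{(i)} implies the other two. If every right exact lax or oplax module functor $\cC\to\cC$, for the left or the right action, is strong, then all three are equivalent. The same holds for right duals, with $-\otimes b$ and $b\otimes-$ interchanged.
\end{lemma}

\begin{proof}
A left dual $a$ gives adjunctions $(-\otimes a)\dashv(-\otimes b)$ and $(b\otimes-)\dashv(a\otimes-)$. The first gives (ii), and the second gives (iii) because $a\otimes -$ is right exact.

Assume (ii). The left adjoint $F$ of $-\otimes b$ is a right exact oplax left module functor, hence strong by hypothesis. Therefore $F\cong-\otimes a$ with $a=F(1)$. By (c), the unit and counit are given by tensoring with their components $1\to a\otimes b$ and $b\otimes a\to1$ at the unit object. The triangle identities become the zigzag equations. If instead (iii) holds, apply the same argument to the right adjoint of $b\otimes-$, which is an exact lax right module functor. For right duals, pass to $\cC^\mop$.
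\end{proof}

\subsection{Dual and completed module categories}

Let $\cN$ be a finite left $\cC$-module category. Its \emph{dual} $\cN^\vee$ is the category of right exact functors $\varphi:\cN\to\Vect$, with right action $(\varphi\otimes c)(n)=\varphi(c\otimes n)$. If $\cN$ is the category of left $A$-modules, then $\cN^\vee$ is the category of right $A$-modules, so it is a finite right module category.

Put $\cW=\overline{\Vect}{}^{\,\op}$. The \emph{completion} $\widehat\cN$ is the category of right exact functors $\xi:\cN^\vee\to\cW$, with left action $(c\otimes\xi)(\varphi)=\xi(\varphi\otimes c)$. This action is right exact in each variable. Precomposing twice makes $\cN\mapsto\widehat\cN$ a $2$-functor on right exact functors, so it preserves adjunctions between them, as well as strong and oplax module structures.

Evaluation at $A$ identifies $\widehat\cN$ with the category of $A$-modules in $\cW$, that is, with the opposite of the category of all right $A$-modules. In particular $\widehat\cN$ is abelian. The completion of a functor $U\otimes_A-$ is given by the same formula on modules in $\cW$. The assignment $n\mapsto(\varphi\mapsto\varphi(n)^*)$ is an exact, fully faithful module functor $\cN\to\widehat\cN$, compatible with all right exact functors. We regard it as an inclusion, and denote a functor and its completion by the same letter.

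\subsection{Gluing along an oplax functor}\label{sec:gluing}

Let $F:\cN_0\to\cN_1$ be a right exact oplax module functor between finite left module categories, with structure maps $f_{c,x}:F(c\otimes x)\to c\otimes F(x)$. Let $\Gl(F)$ be the category of triples $(x,y,t)$ with $x\in\cN_0$, $y\in\cN_1$, and $t:F(x)\to y$. Define
\[
c\otimes(x,y,t)=\bigl(c\otimes x,\ c\otimes y,\ (c\otimes t)\circ f_{c,x}\bigr).
\]
The coherence conditions on $f$ say that the componentwise associators and unitors are morphisms of triples, so this is an action.

If $F=U\otimes_{A_0}-$ for an $A_1$--$A_0$-bimodule $U$, then $\Gl(F)$ is the category of modules over the triangular algebra $\left(\begin{smallmatrix}A_0&0\\U&A_1\end{smallmatrix}\right)$. Kernels and cokernels are computed componentwise, and $\Gl(F)$ is a finite module category. Modules in $\cW$ over the triangular algebra are likewise triples. Hence the completed projections identify $\widehat{\Gl(F)}$, as a module category, with the category of triples $(x,y,t)$ with $x\in\widehat\cN_0$ and $y\in\widehat\cN_1$.

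The projection $\pi(x,y,t)=x$ is an exact module functor. It has the left adjoint $j(x)=(x,F(x),\id)$. The unit of this adjunction is the identity, and the counit at $n=(x,y,t)$ is
\[
\varepsilon_n=(\id_x,t):j\pi(n)\to n.
\]

\begin{lemma}\label{lem:counit}
If $p\in\Gl(F)$ is projective, then $\varepsilon_p$ is a monomorphism.
\end{lemma}

\begin{proof}
The object $p=(x,y,t)$ is a quotient, hence a summand, of $j(x)\oplus(0,y,0)$. The structure map of that object is the inclusion $F(x)\to F(x)\oplus y$, so $t$ is a monomorphism.
\end{proof}

\section{Balanced functors}\label{sec:balanced}

\subsection{The Deligne and Kelly products}

Let $\cM$ be a right and $\cN$ a left $\cC$-module category. A \emph{balanced functor} $\Phi:\cM\times\cN\to\cX$ is a bilinear functor, right exact in each variable, with natural isomorphisms $\Phi(m\otimes c,n)\cong\Phi(m,c\otimes n)$ satisfying the pentagon and triangle identities. These functors, with the transformations that respect the isomorphisms, form a category $\Bal_\cC(\cM,\cN;\cX)$.

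\begin{definition}[{\cite[Def.~3.2]{DSPS}}]
A \emph{balanced tensor product} is a linear category $\cM\boxtimes_\cC\cN$ with a balanced functor from $\cM\times\cN$ that identifies right exact functors $\cM\boxtimes_\cC\cN\to\cX$ with $\Bal_\cC(\cM,\cN;\cX)$ for every linear category $\cX$.\footnote{We take $\cM\boxtimes_\cC\cN$ essentially small and allow $\cX$ to be large. This loses nothing: the universal property makes $\cM\boxtimes_\cC\cN$ a retract of a small abelian subcategory containing the image of $\cM\times\cN$, and any functor from a small category to $\cX$ lands in a small abelian subcategory.}
\end{definition}

Replacing linear categories by finitely cocomplete $k$-linear categories throughout gives the \emph{Kelly product} $\cM\kt_\cC\cN$. It exists for all finitely cocomplete module categories, it inherits any outer actions, and it is associative and unital up to equivalence; see \cite{Kelly}, \cite[\S3]{BZBJ}, and \cite[\S8]{JFS}. When the Kelly product is abelian, it is a balanced tensor product.

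The rest of this subsection is known, and we include proofs for use in Section~\ref{sec:morita}. The first lemma is the argument of \cite[Thm 3.3]{DSPS}; compare \cite[Thm 4.8.4.6]{HA}. It needs no duals.

\begin{lemma}\label{lem:modules}
Let $B$ be an algebra in a finite monoidal category $\cC$, and let $\cK$ be a finitely cocomplete right $\cC$-module category. The functor $(m,y)\mapsto m\otimes y$ induces an equivalence $\cK\kt_\cC\RMod{B}(\cC)\simeq\RMod{B}(\cK)$.
\end{lemma}

\begin{proof}
Given a balanced functor $\Phi$ and $z\in\RMod{B}(\cK)$, put
\[
\overline\Phi(z)=\coeq\bigl(\Phi(z,B\otimes B)\rightrightarrows\Phi(z,B)\bigr).
\]
One arrow is induced by the multiplication of $B$, and the other is $\Phi(z,B\otimes B)\cong\Phi(z\otimes B,B)\to\Phi(z,B)$. Cokernels of modules are computed in $\cK$, so $\overline\Phi$ is right exact. For $z=m\otimes y$, the balancing and its pentagon identity identify the pair with $\Phi(m,-)$ applied to the presentation $y\otimes B\otimes B\rightrightarrows y\otimes B$ of $y$. Thus $\overline\Phi(m\otimes y)\cong\Phi(m,y)$, and the pentagon identity shows that this isomorphism respects the balancings. If $\Phi(m,y)=G(m\otimes y)$ for a right exact functor $G$, then the pair is $G$ applied to the presentation $z\otimes B\otimes B\rightrightarrows z\otimes B$ of $z$, so $\overline\Phi\cong G$. These isomorphisms are natural in $\Phi$ and in $G$.
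\end{proof}

For an object $p$ of a finite left module category, let $\IHom(p,-)$ be the right adjoint of $-\otimes p$, and let $\IEnd(p)$ be the algebra $\IHom(p,p)$.

\begin{proposition}[cf.~\cite{DSPS, BJS, DS, XY}]\label{prop:known}
Let $\cC$ be a finite monoidal category whose projective objects have duals, and let $\cM$ and $\cN$ be finite right and left module categories.
\begin{enumerate}
\item If $p$ is a projective generator of $\cN$ and $B=\IEnd(p)$, then $\cN\simeq\RMod{B}(\cC)$ as module categories.
\item The Kelly product $\cM\kt_\cC\cN$ is a finite linear category. If $\cM\simeq\LMod{A}(\cC)$, it is $\BMod{A}{B}(\cC)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Thm 2.24]{DSPS}, the adjunction $(-\otimes_Bp)\dashv\IHom(p,-)$ is an equivalence of module categories provided that it is a module adjunction and $\IHom(p,-)$ is exact and faithful. Faithfulness holds because $p$ is a generator \cite[Lemma 2.22]{DSPS}. If $P\in\cC$ is projective, then $P\otimes-$ has a right exact right adjoint on $\cN$, so $P\otimes p$ is projective. Thus $\Hom(P,\IHom(p,-))$ is exact for all such $P$, and $\IHom(p,-)$ is exact. The lax structure $c\otimes\IHom(p,n)\to\IHom(p,c\otimes n)$ is invertible for projective $c$ by (d). Both sides are right exact in $c$, so it is always invertible. This proves (1).

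By Lemma~\ref{lem:modules}, the Kelly product is $\RMod{B}(\cM)$. Modules over a right exact monad on a finite linear category form an abelian category whose forgetful functor is exact, faithful, and has a left adjoint. Such a category is finite by \cite[Lemma 1.6]{DSPS}.
\end{proof}

\subsection{An obstruction to existence}

The following observation is the balanced version of an argument in \cite{LF}.

\begin{lemma}\label{lem:obstruction}
If $\cM\boxtimes_\cC\cN$ exists, then $\Bal_\cC(\cM,\cN;\cW)$ is abelian.
\end{lemma}

\begin{proof}
Write $\cK=\cM\boxtimes_\cC\cN$. The category in question is the category of right exact functors $\cK\to\cW$. Its opposite is the category of left exact functors $\cK^\op\to\overline{\Vect}$. This is $\Ind(\cK)$, which is abelian because $\cK$ is.
\end{proof}

\begin{example}\label{ex:dualnumbers}
Let $\cC=\Vect\oplus\Vect\cdot X$ with $X\otimes X=0$, as in \cite[Ex.~2.20]{DSPS}. An action of $\cC$ amounts to a right exact endofunctor with square zero. Let $\cN=\Vect$, with $X$ acting by zero. Let $\cM$ be the category of linear maps $U\to V$ in $\Vect$, with $(U\to V)\otimes X=(V\to0)$. Both actions are exact. A right exact functor $\Phi:\cM\to\cW$ is the same as a morphism $\Phi(0\to k)\to\Phi(k=k)$, whose cokernel is $\Phi(k\to0)$. The functor is balanced, in a unique way, exactly when this cokernel vanishes. So $\Bal_\cC(\cM,\cN;\cW)^\op$ is the category of injective linear maps. There the morphism $(0\to k)\to(k=k)$ is monic and epic but not invertible. Hence $\cM\boxtimes_\cC\cN$ does not exist.
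\end{example}

The only consequence of existence that we will use is the condition
\begin{equation}\label{eq:A}
\Bal_\cC(\cM,\cN;\cW)\ \text{ is abelian for all finite $\cM$ and $\cN$.}\tag{A}
\end{equation}
It holds for $\cC$ if and only if it holds for $\cC^\mop$, by exchanging the two variables. For finite left module categories $\cN$ and $\cN'$, sending $\Phi$ to $n\mapsto\Phi(-,n)$ gives an equivalence
\begin{equation}\label{eq:curry}
\Bal_\cC\bigl((\cN')^\vee,\cN;\cW\bigr)\simeq\Fun_\cC\bigl(\cN,\widehat{\cN'}\bigr),
\end{equation}
under which the balancing becomes the module structure. So \eqref{eq:A} implies that the categories on the right are all abelian.

\section{Existence of the balanced tensor product implies rigidity}\label{sec:necessary}

\subsection{Oplax module functors are strong}

The goal of this subsection is the following theorem, which makes no exactness assumption beyond our standing one.

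\begin{theorem}\label{thm:necessary}
Let $\cC$ be a finite monoidal category that admits balanced tensor products, or more generally satisfies \eqref{eq:A}. Then every right exact lax or oplax module functor between finite left, or finite right, $\cC$-module categories is strong.
\end{theorem}

We first prove three lemmas. The idea is to obtain a strong module functor as a kernel in one of the abelian categories \eqref{eq:curry}, and to compare it with a given oplax functor. Such kernels need not be computed objectwise, and the first two lemmas provide the control over them that we need.

\begin{lemma}\label{lem:comma}
Let $\Psi:\cA\to\cB$ be an additive functor between abelian categories. If the category of triples $(b,a,\,b\to\Psi(a))$ is abelian, then $\Psi$ preserves monomorphisms.
\end{lemma}

\begin{proof}
Let $u:a\to a'$ be a monomorphism, and let $z\to\Psi(a)$ be the kernel of $\Psi(u)$. Consider the morphisms of triples
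\[
(0,a,0)\xrightarrow{\ (0,\id)\ }(z,a,\,z\to\Psi(a))\xrightarrow{\ (0,u)\ }(0,a',0).
\]
Call the second one $v$ and the composite $w$. If a morphism into the middle object is killed by $v$, then its $\cA$-component vanishes because $u$ is monic. Its $\cB$-component then vanishes because $z\to\Psi(a)$ is monic. So $v$ is a monomorphism, and likewise so is $w$. A morphism out of $(0,a',0)$ kills $v$ if and only if its $\cA$-component kills $u$, if and only if it kills $w$. Thus $v$ and $w$ have the same cokernel. In an abelian category they are both kernels of that cokernel, so $(0,\id)$ is invertible and $z=0$.
\end{proof}

\begin{lemma}\label{lem:exact}
Assume \eqref{eq:A}. Let $\cN$, $\cN_0$, and $\cN_1$ be finite left module categories, and let $G:\cN_1\to\cN_0$ be an exact module functor. Then composition with $G$,
\[
\Fun_\cC(\cN,\widehat\cN_1)\to\Fun_\cC(\cN,\widehat\cN_0),
\]
preserves monomorphisms.
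\end{lemma}

\begin{proof}
The left adjoint $G^L$ is right exact and oplax, so $\cL=\Gl(G^L)$ is a finite module category. By Section~\ref{sec:gluing} and adjunction, $\widehat\cL$ is the category of triples $(x,y,\,x\to G(y))$ with $x\in\widehat\cN_0$ and $y\in\widehat\cN_1$. The oplax structure of $G^L$ is the mate of the module structure of $G$. Hence $c$ acts by sending $x\to G(y)$ to $c\otimes x\to c\otimes G(y)\cong G(c\otimes y)$. It follows that an object of $\Fun_\cC(\cN,\widehat\cL)$ is a pair of right exact module functors $H_i:\cN\to\widehat\cN_i$ together with a module transformation $H_0\to GH_1$. All three functor categories are abelian by \eqref{eq:curry}, so Lemma~\ref{lem:comma} applies.
\end{proof}

\begin{lemma}\label{lem:key}
Assume \eqref{eq:A}. Let $F:\cN_0\to\cN_1$ be a right exact oplax module functor between finite left module categories. If all the structure maps $f_{c,x}$ are epimorphisms, then $F$ is strong.
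\end{lemma}

\begin{proof}
Let $\cN=\Gl(F)$, with $\pi$, $j$, and $\varepsilon$ as in Section~\ref{sec:gluing}. Define a right exact functor $J:\cN\to\cN$ by $J(x,y,t)=(0,\coker t,0)$. Since $f_{c,x}$ is an epimorphism,
\[
\coker\bigl((c\otimes t)\circ f_{c,x}\bigr)=\coker(c\otimes t)\cong c\otimes\coker t.
\]
Therefore $J$ is a strong module functor, and the projection $\rho:\id\to J$ is a module transformation. Regard $\rho$ as an epimorphism in the abelian category $\Fun_\cC(\cN,\widehat\cN)$, and let
\[
\beta:H\to\id
\]
be its kernel there. Thus $H$ is a right exact strong module functor. We will show that $j\pi$ is a retract of $H$, and deduce from this that $f_{c,x}$ is a monomorphism.

We claim first that $\pi\beta:\pi H\to\pi$ is invertible. The epimorphism $\rho$ is the cokernel of $\beta$, and cokernels are objectwise, so $H(n)\to n\to J(n)\to0$ is exact for every $n$. As $\pi$ is right exact and $\pi J=0$, the transformation $\pi\beta$ is an epimorphism. It is a monomorphism by Lemma~\ref{lem:exact} applied to $G=\pi$. The claim follows because $\Fun_\cC(\cN,\widehat\cN_0)$ is abelian.

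Let $\alpha_n:j\pi(n)\to H(n)$ be adjoint to $(\pi\beta_n)^{-1}$. This is natural in $n$, and
\begin{equation}\label{eq:alpha}
\beta_n\circ\alpha_n=\varepsilon_n.
\end{equation}
For projective $p\in\cN$, Lemma~\ref{lem:counit} shows that $\varepsilon_p$ is the kernel of $\rho_p$ in $\cN$, hence also in $\widehat\cN$. Since $\rho_p\beta_p=0$, there is a unique $\gamma_p:H(p)\to j\pi(p)$ with $\varepsilon_p\gamma_p=\beta_p$, and it is natural in $p$. Both functors are right exact, so by (a) these maps extend to a natural transformation $\gamma:H\to j\pi$. On projectives we have $\varepsilon_p\gamma_p\alpha_p=\varepsilon_p$, so $\gamma_p\alpha_p=\id$. By (a) again,
\begin{equation}\label{eq:gamma}
\gamma_n\circ\alpha_n=\id\qquad\text{for all }n\in\cN.
\end{equation}

Now fix $c\in\cC$ and $x\in\cN_0$, and take $n=c\otimes j(x)$. For this object $\varepsilon_n=(\id,f_{c,x})$. We have $j\pi j(x)=j(x)$ and $\varepsilon_{j(x)}=\id$, so $\alpha_{j(x)}$ is a section of $\beta_{j(x)}$. Because $H$ is strong, we can form
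\[
\sigma:\ n=c\otimes j(x)\xrightarrow{\ c\otimes\alpha_{j(x)}\ }c\otimes H(j(x))\cong H(n).
\]
Because $\beta$ is a module transformation, $\beta_n\sigma=\id$. By \eqref{eq:alpha}, the two maps $\sigma\varepsilon_n$ and $\alpha_n$ from $j\pi(n)$ to $H(n)$ have the same composite with $\beta_n$. As $\pi\beta_n$ is invertible, they have the same image under $\pi$. By the adjunction $j\dashv\pi$, they are equal. Then \eqref{eq:gamma} gives $\gamma_n\sigma\varepsilon_n=\id$. So $\varepsilon_n$ is a monomorphism, and so is its component $f_{c,x}$. Being also an epimorphism, $f_{c,x}$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
By Lemma~\ref{lem:obstruction} we may assume \eqref{eq:A}. Let $F:\cN_0\to\cN_1$ be a right exact oplax left module functor, and fix $x\in\cN_0$. Define a right exact functor $Q:\cC\to\cN_1$ by $Q(c)=\coker f_{c,x}$. The coherence of $f$ says that the square
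\[
\begin{array}{ccc}
F((d\otimes c)\otimes x)&\xrightarrow{\ f_{d\otimes c,x}\ }&(d\otimes c)\otimes F(x)\\[2pt]
{\scriptstyle f_{d,c\otimes x}}\big\downarrow&&\big\downarrow{\scriptstyle\cong}\\[2pt]
d\otimes F(c\otimes x)&\xrightarrow{\ d\otimes f_{c,x}\ }&d\otimes(c\otimes F(x))
\end{array}
\]
commutes, where we suppress an associator on the left. Taking cokernels of the rows gives epimorphisms $Q(d\otimes c)\to d\otimes Q(c)$. They make $Q$ an oplax module functor, with coherence inherited from the module functor $-\otimes F(x)$ of which $Q$ is a quotient. By Lemma~\ref{lem:key}, $Q$ is strong. The unit axiom for $F$ gives $Q(1)=0$, so $Q(c)\cong c\otimes Q(1)=0$ for every $c$. Hence all the maps $f_{c,x}$ are epimorphisms, and a second application of Lemma~\ref{lem:key} shows that $F$ is strong.

Since \eqref{eq:A} also holds for $\cC^\mop$, right exact oplax right module functors are strong as well.

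Finally let $F:\cN_0\to\cN_1$ be a right exact lax left module functor. Then $\varphi\mapsto\varphi F$ is a right exact oplax right module functor $\cN_1^\vee\to\cN_0^\vee$, with structure maps $\varphi(c\otimes F(-))\to\varphi(F(c\otimes-))$. These are invertible by what we have just proved. Choosing $\varphi$ exact and faithful shows that $F$ is strong. The lax right module case follows by passing to $\cC^\mop$.
\end{proof}

\begin{remark}
The proof produces explicit counterexamples. From an oplax functor that is not strong, it produces one, $F:\cN_0\to\cN_1$, that is not strong and whose structure maps are epimorphisms. With $\cN=\Gl(F)$, at least one of the products $\cN_0^\vee\boxtimes_\cC\cN$, $\cN^\vee\boxtimes_\cC\cN$, and $\Gl(j)^\vee\boxtimes_\cC\cN$ then fails to exist. The actions on the dual categories are in general only right exact, even when the tensor product of $\cC$ is exact.
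\end{remark}

\subsection{Rigidity and dualizability}

We can now prove parts (1) and (2) of the theorem in the introduction.

\begin{theorem}\label{thm:main}
Let $\cC$ be a finite monoidal category that satisfies at least one of the following:
\begin{enumerate}
\item[(i)] $P\otimes P'$ is projective for all projective $P$ and $P'$;
\item[(ii)] $P\otimes-$ is exact for all projective $P$;
\item[(iii)] $-\otimes P$ is exact for all projective $P$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item the projective objects of $\cC$ have duals;
\item $\cC$ admits balanced tensor products, and they are finite;
\item $\cC$ admits balanced tensor products;
\item $\cC$ satisfies \eqref{eq:A}.
\end{enumerate}
If the tensor product of $\cC$ is exact in each variable, these hold if and only if $\cC$ is rigid.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:known} and Lemma~\ref{lem:obstruction} give $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$. Assume (4). By Theorem~\ref{thm:necessary}, the equivalences of Lemma~\ref{lem:duals} hold. They show that all projectives have left duals if and only if (iii) holds, and also if and only if (i) holds. They show that all projectives have right duals if and only if (ii) holds, and also if and only if (i) holds. So any one of (i), (ii), (iii) implies (1). If the tensor product is exact, the same lemma gives both duals for every object. Conversely, rigidity implies (1).
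\end{proof}

If we include a property of the universal balanced functor in the conclusion, no hypothesis on $\cC$ remains. Part (1) below says that the conclusions of \cite[Thm 3.3]{DSPS} characterize rigidity.

\begin{corollary}
Let $\cC$ be any finite monoidal category.
\begin{enumerate}
\item $\cC$ is rigid if and only if it admits balanced tensor products and all the functors $\cM\times\cN\to\cM\boxtimes_\cC\cN$ are exact in each variable.
\item The projective objects of $\cC$ have duals if and only if it admits balanced tensor products and all these functors send pairs of projectives to projectives.
\end{enumerate}
\end{corollary}

\begin{proof}
For $\cM=\cN=\cC$ the universal balanced functor is the tensor product of $\cC$, so both `if' statements follow from Theorem~\ref{thm:main}. The `only if' statement in (1) is \cite[Thm 3.3]{DSPS}. For (2), use Proposition~\ref{prop:known} to write $\cM\simeq\LMod{A}(\cC)$ and $\cN\simeq\RMod{B}(\cC)$. Their projectives are the summands of $A\otimes P$ and of $P'\otimes B$, for $P$ and $P'$ projective. The product of these is the free bimodule on $P\otimes P'$, which is projective by Lemma~\ref{lem:duals}.
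\end{proof}

\begin{example}
Let $H$ be a finite-dimensional bialgebra. The tensor product of its finite-dimensional modules is exact, and this category is rigid exactly when $H$ is a Hopf algebra \cite{Ulbrich}. So it admits balanced tensor products exactly when $H$ is a Hopf algebra.
\end{example}

For the next result we work in the Morita $3$-category of \cite{BJS}. Its objects are locally presentable $k$-linear monoidal categories, and its $1$-morphisms are bimodule categories, composed by the relative tensor product $\otimes$.

\begin{corollary}
Let $\cC$ be a finite monoidal category satisfying \textup{(i)}, \textup{(ii)}, or \textup{(iii)} of Theorem~\ref{thm:main}. Then $\Ind(\cC)$ is $2$-dualizable if and only if the projective objects of $\cC$ have duals. If the tensor product is exact, then $\Ind(\cC)$ is $2$-dualizable if and only if $\cC$ is rigid.
\end{corollary}

\begin{proof}
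The `if' statements are proved in \cite{BJS}. Suppose that $\Ind(\cC)$ is $2$-dualizable, and put $\cE=\Ind(\cC)\otimes\Ind(\cC)^\mop$. The evaluation $1$-morphism from $\cE$ to $\overline{\Vect}$, given by the module $\Ind(\cC)$, then has both adjoints. For finite $\cM$ and $\cN$, the $\cE$-module $\Ind(\cN)\otimes\Ind(\cM)$ is a $1$-morphism from $\overline{\Vect}$ to $\cE$. Its underlying category is the category of modules over an algebra, hence is dualizable, so this $1$-morphism has an adjoint on one side \cite[\S4.6.2]{HA}. The composite
\[
\cX=\Ind(\cM)\otimes_{\Ind(\cC)}\Ind(\cN)
\]
therefore has an adjoint on that side, which means that $\cX$ is a dualizable presentable $k$-linear category. Stefanich proved that every such category is abelian \cite[Cor.~3.1.19]{Stefanich}.

Both $\cX$ and $\Ind(\cM\kt_\cC\cN)$ corepresent balanced functors from $\cM\times\cN$ to presentable categories, so they are equivalent. As in Lemma~\ref{lem:obstruction}, the latter is $\Bal_\cC(\cM,\cN;\cW)^\op$. Thus \eqref{eq:A} holds, and Theorem~\ref{thm:main} applies.
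\end{proof}

\section{Construction of the balanced tensor product without duals}\label{sec:morita}

In this section we construct balanced tensor products over categories to which Proposition~\ref{prop:known} does not apply.

\begin{definition}
Let $\cC$ and $\cD$ be finite monoidal categories. A \emph{Morita context} from $\cC$ to $\cD$ consists of finite bimodule categories ${}_\cC\cP_\cD$ and ${}_\cD\cQ_\cC$, a bimodule equivalence $\cP\kt_\cD\cQ\simeq\cC$, and a right exact bimodule functor $\cQ\kt_\cC\cP\to\cD$. We denote the value of the latter on a pair $(x,y)$ by $\langle x,y\rangle$. The context is \emph{surjective} if every object of $\cD$ is a quotient of some $\langle x,y\rangle$. It is a \emph{Morita equivalence} if the second functor is also an equivalence.
\end{definition}

A Morita equivalence is surjective. Indeed, in a Kelly product, the quotients of objects $x\boxtimes y$ form a full subcategory closed under finite colimits, and the universal property shows that this subcategory is everything. So the next theorem contains part (3) of the theorem in the introduction.

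\begin{theorem}\label{thm:morita}
Let $\cC$ and $\cD$ be finite monoidal categories, and suppose that the projective objects of $\cD$ have duals. If there is a surjective Morita context from $\cC$ to $\cD$, then $\cC$ admits balanced tensor products, and they are finite. More precisely, for finite $\cM$ and $\cN$, the categories $\cM_0=\cM\kt_\cC\cP$ and $\cN_0=\cQ\kt_\cC\cN$ are finite $\cD$-module categories, and
\[
\cM\boxtimes_\cC\cN\simeq\cM_0\boxtimes_\cD\cN_0.
\]
\end{theorem}

\begin{proof}
Associativity of the Kelly product and the equivalence $\cP\kt_\cD\cQ\simeq\cC$ give
\[
\cM\kt_\cC\cN\simeq\cM_0\kt_\cD\cN_0\qquad\text{and}\qquad\cM_0\kt_\cD\cQ\simeq\cM.
\]
By Proposition~\ref{prop:known}, it is enough to prove that the finitely cocomplete categories $\cM_0$ and $\cN_0$ are finite linear categories. We treat $\cM_0$; the other case is symmetric.

Let $g$ be a projective generator of $\cD$. It is a quotient of some $z=\langle x,y\rangle$. Replacing $x$ by a projective generator of $\cQ$ that surjects onto it, we may assume that $x$ is a projective generator. Since $g$ is projective, it is a summand of $z$. Viewing $\cQ$ and $\cD$ as left $\cD$-module categories, form the three algebras
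\[
R=\IEnd(x),\qquad S=\IEnd(z),\qquad T=\IEnd(g)
\]
in $\cD$. Proposition~\ref{prop:known} gives $\cQ\simeq\RMod{R}(\cD)$ and $\cD\simeq\RMod{T}(\cD)$. Lemma~\ref{lem:modules} then gives
\[
\RMod{R}(\cM_0)\simeq\cM\qquad\text{and}\qquad\RMod{T}(\cM_0)\simeq\cM_0.
\]
We pass from $R$ to $T$ by way of $S$.

The module functor $\langle-,y\rangle:\cQ\to\cD$ induces an algebra map $R\to S$. The restriction functor $\RMod{S}(\cM_0)\to\RMod{R}(\cM_0)$ has the left adjoint $-\otimes_RS$. It reflects isomorphisms and preserves cokernels, since these are computed in $\cM_0$. By Beck's theorem, $\RMod{S}(\cM_0)$ is the category of modules over a right exact monad on the finite linear category $\RMod{R}(\cM_0)$. It is therefore a finite linear category, as in the proof of Proposition~\ref{prop:known}.

The projection of $z$ onto $g$ is an idempotent $e:1\to S$ with $eSe\cong T$. There is an adjunction
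\[
-\otimes_TeS:\ \RMod{T}(\cM_0)\rightleftarrows\RMod{S}(\cM_0)\ :E,\qquad E(w)=we,
\]
where $we$ is the image of the idempotent by which $e$ acts on $w$. The unit is invertible because $eSe\cong T$. The functor $E$ preserves kernels because it is a right adjoint. It preserves cokernels because on underlying objects it is a summand of the forgetful functor. Every morphism of $\RMod{T}(\cM_0)$ is isomorphic to the image under $E$ of a morphism in an abelian category. So it has a kernel and a cokernel, and its coimage maps isomorphically to its image. Thus $\RMod{T}(\cM_0)$ is abelian and $E$ is exact.

An exact functor between abelian categories with a fully faithful left adjoint is a Serre quotient functor, by the dual of \cite[III.2, Prop.~5]{Gabriel}. A Serre quotient of the category of modules over a finite-dimensional algebra $\Lambda$ is the category of modules over $\epsilon\Lambda\epsilon$, for an idempotent $\epsilon\in\Lambda$. Hence $\cM_0\simeq\RMod{T}(\cM_0)$ is finite.
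\end{proof}

\begin{corollary}\label{cor:split}
Let $\cD$ be a finite monoidal category whose projective objects have duals, and let $R$ be an algebra in $\cD$ whose unit $1\to R$ is a split monomorphism in $\cD$. Then $\cC=\BMod{R}{R}(\cD)$, with the tensor product $\otimes_R$, admits balanced tensor products, and they are finite.
\end{corollary}

\begin{proof}
Take $\cP=\LMod{R}(\cD)$, $\cQ=\RMod{R}(\cD)$, and $\langle x,y\rangle=x\otimes_Ry$. The functor $(y,x)\mapsto y\otimes x$ is compatible with the two outer $\cC$-actions, and it induces an equivalence $\cP\kt_\cD\cQ\simeq\cC$ by Lemma~\ref{lem:modules}. Each $d\in\cD$ is a summand of $d\otimes R=\langle d\otimes R,R\rangle$, so the context is surjective.
\end{proof}

\begin{example}\label{ex:noduals}
Let $Z=k[t]/(t^2)$, and let $\cD$ be the category of finite-dimensional $Z$-modules under $\otimes_Z$. Its projectives are free, so they have duals. The algebra $R=k[s,t]/(s,t)^2$ is isomorphic to $Z\oplus k$ as a $Z$-module, and Corollary~\ref{cor:split} applies. The resulting category $\cC$ consists of the modules over the local algebra $P=R\otimes_ZR$, which has dimension $5$. Its projective objects are the sums of copies of $P$. The object $P\otimes_RP=R\otimes_ZR\otimes_ZR$ has dimension $9$, so it is not projective. By Lemma~\ref{lem:duals}, no nonzero projective object of $\cC$ has a left or a right dual. Nevertheless all balanced tensor products of finite $\cC$-module categories exist and are finite.
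\end{example}

\begin{remark}
Example~\ref{ex:noduals} shows that Theorem~\ref{thm:main} is false if (i), (ii), and (iii) are all omitted. We do not know whether the hypothesis of Theorem~\ref{thm:morita} is necessary in general, that is, whether every finite monoidal category that admits balanced tensor products has a surjective Morita context to one whose projective objects have duals. Theorem~\ref{thm:main} gives a positive answer, with $\cD=\cC$, under any one of (i), (ii), and (iii).
\end{remark}

\end{document}
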